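\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathbf M}
\newcommand{\sg}{Sierpi\'nski gasket}

\title{Loop-erased random walk on the Sierpi\'nski gasket\\ with random resistances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the loop-erased random walk on the finite pre-{\sg} whose edges carry i.i.d.\ resistances with an arbitrary distribution on $(0,\infty)$. Let $q(t)$ be the probability that a resistance exceeds $t$. We prove that the walk, parametrized by its number of steps, converges to the Hattori--Mizuno process in almost every environment if and only if $\int_1^\infty q(t)^2\,dt/t<\infty$. For convergence in probability there is a sharp threshold: it holds if $\limsup q(t)^2\log t$ is smaller than $\frac14\log\frac53$, and fails if it is larger. At the threshold it holds for regular tails, but not for all tails.
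\end{abstract}

\section{Introduction}

This paper is concerned with the loop-erased random walk on the pre-{\sg} with i.i.d.\ random resistances. We ask for which distributions its scaling limit is the same as without disorder.

The loop-erased random walk was introduced by Lawler \cite{lawler}. Its scaling limit was obtained in \cite{LSW} on $\mathbb Z^2$ and in \cite{Kozma} on $\mathbb Z^3$. On the pre-{\sg}, its exponent was computed by D.~Dhar and A.~Dhar \cite{DD}. Hattori and Mizuno \cite{HM}, and independently Shinoda, Teufl and Wagner \cite{STW}, proved that the walk across a gasket of side $2^N$, with time scaled by $\lambda^N$, converges to a self-avoiding process whose path has Hausdorff dimension $\log\lambda/\log2$. Here $\lambda=(20+\sqrt{205})/15$. Hattori \cite{H} extended the walk to the infinite gasket, and Cao \cite{Cao} constructed loop-erased paths, without their time parameter, on general resistance spaces. The results on the number of steps rest on a branching process with finitely many types, which is not available when the resistances are random.

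For the random walk itself, homogenization on nested fractals was proved by Kumagai and Kusuoka \cite{KK} for resistances bounded above and below. This assumption was weakened in \cite{CHK}, and Cao, Jiao and Qiu \cite{CJQ} recently reduced it to finiteness of the mean resistance across a unit cell. These works do not treat loop erasure, and convergence of a walk does not by itself control the length of its loop erasure.

We prove that the limit theorem of \cite{HM}, with its time scale $\lambda^N$, holds in almost every environment if and only if $\EE[\log^+\min(r,r')]<\infty$, where $r$ and $r'$ are the resistances of two different edges. No condition on small resistances is needed. If time is scaled by the mean length and we ask for convergence in probability with respect to the environment, the universality class is larger, and it ends at an explicit constant. For example, if $\PP[r>t]=\sqrt{\kappa/\log t}$ for large $t$, the walk belongs to it exactly when $\kappa\le\frac14\log\frac53$.

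The constant comes from a competition between two scales. The resistance across a gasket of side $2^n$ is about $(5/3)^n$, so that edges of much larger resistance act as if deleted. Deleting a small fraction $q$ of the edges disconnects the corners when $n$ is about $1/(4q^2)$; this singular behavior of percolation on the gasket goes back to \cite{GASM}. As in \cite{DD,STW}, we describe the walk through spanning forests. To show that resistances concentrate we compare two dual, almost monotone means, an idea familiar from homogenization theory (see \cite{AS}). Here both means may be infinite and have to be truncated. The main new tool is a tail estimate which controls the truncation up to the threshold.

Section 2 contains the model and the theorems. In Section 3 we decide when the effective resistances concentrate. In Section 4 we show that their concentration is equivalent to the convergence of the walk.

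\section{Paths on the pre-{\sg}s with random resistances}

\subsection{The pre-{\sg}s.}

Let $O=(0,0)$, $a_N=2^N(\frac12,\frac{\sqrt3}2)$ and $b_N=2^N(1,0)$. Let $F_0$ be the triangle graph on $O,a_0,b_0$, and
\[F_{N+1}=F_N\cup(F_N+a_N)\cup(F_N+b_N).\]
The {\bf corners} $O,a_N,b_N$ of $F_N$ are numbered $1,2,3$. The copy of $F_N$ containing corner $i$ of $F_{N+1}$ is called {\bf cell} $i$. For $i\ne j$, corner $j$ of cell $i$ is also corner $i$ of cell $j$; we denote this point by $J_{ij}$. By iteration, $F_{n+k}$ consists of $3^k$ copies of $F_n$, the cells of depth $k$, indexed by words $w\in\{1,2,3\}^k$.

The edges of $\bigcup_NF_N$ carry i.i.d.\ resistances $r_e\in(0,\infty)$, with law $\PP$ and expectation $\EE$. We put
\[q(t)=\PP[r_e>t],\qquad \kappa=\limsup_{t\to\infty}q(t)^2\log t,\qquad \rho=\frac53,\qquad \kappa_*=\frac14\log\rho=0.1277\ldots.\]
The letters $c$ and $C$ denote positive constants, which may depend on the law of $r_e$ unless they are called absolute.

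\subsection{Loop-erased random walks and the main theorems.}

Given $r=(r_e)$, consider the random walk on $F_N$ which starts at $O$, chooses each incident edge $e$ with probability proportional to $1/r_e$, and stops on hitting $\{a_N,b_N\}$. Condition it to stop at $a_N$, and let $\gamma_N$ be its chronological loop erasure. We write $P^r$ and $E^r$ for its law and expectation, and $\ell(\gamma_N)$ for its number of steps. We interpolate $\gamma_N$ linearly, let it stay at $a_N$ after its last step, and define
\[\ell_N=\EE E^r[\ell(\gamma_N)],\qquad Y_N(t)=2^{-N}\gamma_N(\ell_Nt).\]
Thus $Y_N$ belongs to the space $\mathcal C$ of continuous paths $[0,\infty)\to\mathbb R^2$ tending to $a_0$, equipped with the supremum metric. We shall use the following known result; see also the remark in Section 2.4.

\begin{thm}[\cite{HM}]\label{t:HM}
If $r\equiv1$, then $\lambda^{-N}\ell_N$ has a finite positive limit, and $Y_N$ converges in law in $\mathcal C$ to a process $X$. Almost surely, $X$ is self-avoiding until it reaches $a_0$, and its range has Hausdorff dimension $\log\lambda/\log2$.
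\end{thm}

Our results are the next three theorems. Ranges of paths are compared in the Hausdorff metric.

\begin{thm}\label{t:as}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\int_1^\infty q(t)^2\,dt/t<\infty$.
\item[(ii)] There is a constant $\ell_*\in(0,\infty)$ such that, for $\PP$-almost every $r$, the process $2^{-N}\gamma_N(\ell_*\lambda^N\,\cdot\,)$ converges in law in $\mathcal C$ under $P^r$ to $X$.
\item[(iii)] For $\PP$-almost every $r$, the range of $Y_N$ converges in law under $P^r$ to that of $X$.
\end{enumerate}
\end{thm}

We say that {\bf the resistances concentrate} if the effective resistance between $O$ and $a_n$ in $F_n$, divided by a suitable deterministic number $2A_n$, tends to $1$ in probability.

\begin{thm}\label{t:prob}
The following are equivalent, and they imply $\ell_{N+1}/\ell_N\to\lambda$.
\begin{enumerate}
\item[(i)] The resistances concentrate.
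\item[(ii)] The law of $Y_N$ under $P^r$ converges weakly, in $\PP$-probability, to that of $X$.
\item[(iii)] The law of the range of $Y_N$ under $P^r$ converges weakly, in $\PP$-probability, to that of the range of $X$.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:threshold}
The statements of Theorem \ref{t:prob} hold if $\kappa<\kappa_*$ and fail if $\kappa>\kappa_*$. For $\kappa=\kappa_*$ both cases occur, and the statements hold whenever
\begin{equation}\label{e:crit}
q(t)^{-2}=\kappa_*^{-1}\log t+o\big(\sqrt{\log t}\,\big),\qquad t\to\infty.
\end{equation}
\end{thm}

Theorem \ref{t:threshold} is proved in Section 3, and Theorems \ref{t:as} and \ref{t:prob} in Section 4.

\subsection{Effective resistances.}

We use standard facts on electrical networks and spanning trees, for which we refer to \cite{LP}. Seen from its corners, $F_n$ is equivalent to a triangle with conductances $c_{12},c_{13},c_{23}>0$, and also to a star whose three {\bf legs} have resistances $x_1,x_2,x_3>0$. Write $a\parallel b=ab/(a+b)$ and $Q=x_1x_2+x_2x_3+x_3x_1$. For $\{i,j,k\}=\{1,2,3\}$ we have $c_{ij}=x_k/Q$, and the resistance from corner $i$ to the set of the other two corners is
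\[v_i=x_i+(x_j\parallel x_k)=1/(c_{ij}+c_{ik}).\]
The joint law of these quantities is invariant under permutations of the corners. A subscript $n$ on $\PP$ or $\EE$ indicates that they refer to $F_n$. We put
\[T_n(t)=\PP_n[v_1>t].\]

When passing from $n$ to $n+1$, we use a prime for $F_{n+1}$ and a superscript $i$ for its cell $i$. The three cells are independent. Their six inner legs form a triangle with sides $s_k=x^i_j+x^j_i$. With $S=s_1+s_2+s_3$,
\begin{equation}\label{e:rec}
x_i'=x^i_i+\frac{s_js_k}S,\qquad v_1'\ge v^1_1+(v^2_2\parallel v^3_3).
\end{equation}
The equality is the star-triangle transformation, and the inequality follows by short-circuiting the points $J_{ij}$. In particular, $T_n(t)$ is nondecreasing in $n$.

The resistance between corners $i$ and $j$ is $x_i+x_j$. Hence the resistances concentrate if and only if, for some sequence $(A_n)$,
\[U_n:=\EE_n\big[1\wedge\max_j(x_j/A_n-1)^2\big]\to0.\]
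In this case \eqref{e:rec} and the formula for $v_1$ give
\begin{equation}\label{e:ratio}
A_{n+1}/A_n\to\rho,\qquad T_n(2A_n)\to0.
\end{equation}

\subsection{Spanning forests.}

By a {\bf forest} we mean a spanning forest of $F_n$ in which every component contains a corner. Its weight is the product of $1/r_e$ over its edges, and its {\bf pattern} is the induced partition of the corners. By Kirchhoff's formula for effective resistance, the total weights of the patterns $123$, $1|23$, $2|13$, $3|12$, $1|2|3$ are in the ratio
\begin{equation}\label{e:weights}
1:x_1:x_2:x_3:Q.
\end{equation}
A {\bf type} $\alpha$ is a pattern together with two corners in the same block. There are three {\bf split types}, with two blocks, and three {\bf tree types}. To obtain the {\bf path of type} $\alpha$, choose a forest with that pattern with probability proportional to its weight, and take its path between the two corners. By Wilson's algorithm \cite{Wilson} with roots $a_N$ and $b_N$, the walk $\gamma_N$ is the path of split type from $1$ to $2$.

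We say that a path {\bf crosses} a cell if it uses one of its edges.

\begin{lem}\label{l:dec}
Consider the path of type $\alpha$ in $F_{n+k}$, and let $\omega$ be the list of the patterns of the underlying forest in the cells of depth $k$.
\begin{enumerate}
\item[(1)] The law of $\omega$ is a smooth function of the legs of these cells. This function is homogeneous of degree $0$ and does not depend on $n$.
\item[(2)] The list $\omega$ determines the cells crossed, their order, and the entrance and exit corners. No cell is crossed twice. Given $\omega$, the pieces are independent paths of the corresponding types in their cells.
\end{enumerate}
\end{lem}

\begin{proof}
A forest restricts to a forest in each cell. Whether given forests in the cells combine into a forest with a prescribed pattern depends only on $\omega$. Thus the probability of an admissible $\omega$ is proportional to the product of the weights \eqref{e:weights}, and the restrictions are independent given $\omega$. Multiplying all resistances by a constant does not change this law. The route of the path depends only on which corners are joined within which cells. Two separate crossings of a cell would require four distinct corners.
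\end{proof}

For $k=1$, we may encode \eqref{e:weights} by cutting at most two legs of each cell, the weight being the product of the cut legs. The pattern $123$ of $F_{n+1}$ arises by cutting exactly one inner leg. The pattern $3|12$ arises by cutting $x^3_3$ and one inner leg, or one leg of $s_1$ and one of $s_2$. The path from $1$ to $2$ crosses cell $3$ exactly when a leg of $s_3$ is cut. Therefore
\begin{equation}\label{e:pi}
\pi_3:=P^r[\gamma_{n+1}\text{ crosses cell }3]=\frac{x^3_3s_3}{x^3_3S+s_1s_2}.
\end{equation}
Suppose that all nine legs are equal. Then $\pi_3=1/5$. The ten ways of cutting for $3|12$ give altogether $10$ pieces of split type and $12$ of tree type, and the six ways for $123$ give $4$ and $10$. So the mean numbers of pieces form the matrix
\[\M=\begin{pmatrix}1&6/5\\2/3&5/3\end{pmatrix},\]
whose eigenvalues are $\lambda=2.28\ldots$ and $\lambda'=(20-\sqrt{205})/15=0.37\ldots$.

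\begin{rem}
In \cite{HM}, where $r\equiv1$, larger loops are erased first. This gives a law $\hat P_N$, for which Theorem \ref{t:HM} is proved, and an auxiliary law $\hat P'_N$. It is known that $\frac23\hat P_N+\frac13\hat P'_N$ is the law of the path of tree type (see \cite[Sections 1 and 3]{H}). Condition this path in $F_{N+1}$ to cross cell $3$. By the probabilities listed in \cite[Section 2.4]{HM}, its piece in cell $1$ has law $\frac56\hat P_N+\frac16\hat P'_N$. By the description above, this piece is of split or tree type with probability $\frac12$ each. Hence $\hat P_N$ is the law of $\gamma_N$.
\end{rem}

\section{Concentration of the effective resistances}

\subsection{Tail estimates.}

The coefficient $4$ in the next lemma is the one that appears in $\kappa_*$.

\begin{lem}\label{l:cut}
For all $t,y>0$, we have $T_{n+1}(t+10y)\le T_n(t)+4T_n(y)^2+2T_n(y)^3$.
\end{lem}

\begin{proof}
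Write $ij$ for leg $j$ of cell $i$. Call it \emph{closed} if $v^i_j>y$, and \emph{long} if $x^i_j>2y$. A long leg is closed, and if two legs of a cell are long then the third is closed. Each of the sets
\[\{12,31\},\quad\{21,13\},\quad\{21,31\},\quad\{22,33\},\quad\{12,23,33\},\quad\{13,32,22\}\]
consists of legs of different cells. So it suffices to show that $v_1'\le v^1_1+10y$ if none of these sets is entirely closed.

Call $J_{12}$ or $J_{13}$ \emph{drained} if it is joined to corner $2$ or $3$ by legs of cells $2$ and $3$ that are not long. Such a path has resistance at most $8y$. If $J_{12}$ is not drained, then, since $22$ and $33$ are not both long,
\begin{center}
(a) $21$ is long,\quad or\quad (b) $22$ and one of $23,32$ are long.
\end{center}
In either case $13$ is not closed, because of the second and sixth sets. Similarly, if $J_{13}$ is not drained, then (a$'$) $31$ is long, or (b$'$) $33$ and one of $23,32$ are long.

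At least one of the two points is drained. Indeed, (a) with (a$'$) closes the third set, and (b) with (b$'$) closes the fourth. Further, (a) with (b$'$) closes $22$ or $31$, hence the fourth or the third set. The case of (b) with (a$'$) is symmetric.

If only one point is drained, say $J_{13}$, then $v'_1\le x^1_1+x^1_3+8y\le v^1_1+10y$. If both are, take the unit current in cell $1$ from corner $1$ to $\{J_{12},J_{13}\}$ and continue it along the two paths. By convexity the added energy is at most $8y$, so Thomson's principle gives $v_1'\le v^1_1+8y$.
\end{proof}

Put $\varphi(H)=1/(H+H^{2/5})$.

\begin{lem}\label{l:tail}
There are an absolute constant $\varepsilon\in(0,\frac12)$ and, for each $\Lambda\ge0$, a constant $H_*>0$ with the following property. Let $n_*\le\infty$, let $B_n>0$ satisfy $B_{n+1}\ge\frac32B_n$, and let $h$ satisfy $0\le h(t)-h(s)\le\Lambda\log(t/s)$ for $t\ge s\ge B_0$. Suppose that
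\[T_n(B_n)\le\varepsilon,\qquad h(B_n)-4n\ge H_*\qquad(n\le n_*),\]
and that $T_0(t)\le\varphi(h(t))$ for $t\ge B_0$. Then
\[T_n(t)\le\varphi(h(t)-4n)+(B_n/t)^{4/3}\qquad(n\le n_*,\ t\ge B_n).\]
\end{lem}

\begin{proof}
We use induction on $n$, taking $\varepsilon$ small and $H_*$ large. Let $t\ge B_{n+1}$, $z=B_n/t$ and $H=h(t)-4n$. If $z^{4/3}\ge\varepsilon$, the bound $T_{n+1}(t)\le\varepsilon$ suffices. Otherwise $\delta=\max(z^{1/3},1/H)$ is small, and $(1-10\delta)t\ge\delta t\ge B_n$. The induction hypothesis gives
\begin{align*}
T_n((1-10\delta)t)&\le\varphi(H-20\Lambda\delta)+1.1z^{4/3}\le\varphi(H)+C_\Lambda\delta H^{-2}+1.1z^{4/3},\\
T_n(\delta t)&\le\varphi(H-\Lambda\log H)+z^{8/9}\le\varphi(H)+C_\Lambda H^{-2}\log H+z^{8/9},
\end{align*}
where $C_\Lambda$ depends only on $\Lambda$. By Lemma \ref{l:cut} with $y=\delta t$,
\[T_{n+1}(t)\le\varphi(H)+4\varphi(H)^2+1.1z^{4/3}+6z^{16/9}
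+C_\Lambda\Big(\frac{\log H}{H^3}+\frac{z^{1/3}}{H^2}+\frac{z^{8/9}}H\Big).\]
With $a=z^{4/3}$ and $b=H^{-13/5}$, we have
\[z^{1/3}H^{-2}=H^{-1/20}a^{1/4}b^{3/4},\qquad z^{8/9}H^{-1}=H^{-2/15}a^{2/3}b^{1/3}.\]
So the last bracket is at most $3H^{-1/20}(a+b)$. Since also $6z^{16/9}\le6\varepsilon^{1/3}a$, we obtain
\[T_{n+1}(t)\le\varphi(H)+4\varphi(H)^2+\tfrac25b+\tfrac32a.\]
Now $\frac32a\le(B_{n+1}/t)^{4/3}$, and the convexity of $\varphi$ gives
\[\varphi(H-4)\ge\varphi(H)+4\varphi(H)^2\big(1+\tfrac25H^{-3/5}\big)\ge\varphi(H)+4\varphi(H)^2+\tfrac25b.\qedhere\]
\end{proof}

A matching lower bound comes from percolation.

\begin{lem}\label{l:perc}
There is an absolute constant $C_0$ such that, if $q=q(t)\in(0,\frac12]$, then for all $n$,
\[\frac1{T_n(tq^{C_0})}\le\max\Big\{C_0,\ 2\Big(q^{-2}-4n+C_0\log\frac1q\Big)\Big\}.\]
\end{lem}

\begin{proof}
All constants in this proof are absolute. Call an edge \emph{heavy} if $r_e>t$. A corner of $F_k$, or of a cell, is \emph{isolated} if deleting the heavy edges separates it there from the other two corners. If two corners are isolated, so is the third. A cell is \emph{damaged} if it has an isolated corner; otherwise all its corners remain connected. Let $p_k$ be the probability that corner $1$ of $F_k$ is isolated, and $\hat p_k$ the probability that all three are. Then $p_0=q^2$, and $p_k$ is nondecreasing.

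If all corners of $F_{k+1}$ are isolated, at least two cells are damaged. So $\hat p_{k+1}\le27p_k^2\le27p_{k+1}^2$. Next, take one of the four pairs in the proof of Lemma \ref{l:cut}. Consider the event that in its two cells exactly the indicated corners are isolated, and the remaining cell is undamaged. These four events are disjoint, and on each of them corner $1$ is isolated in $F_{k+1}$ but not in cell $1$. Hence
\[p_{k+1}\ge p_k+4(p_k-\hat p_k)^2(1-3p_k).\]
Consequently there is $p_*>0$ such that, if $k\ge1$ and $p_k\le p_*$,
\[p_{k+1}\ge p_ke^{p_k},\qquad 1/p_{k+1}\le1/p_k-4+Cp_k.\]
Let $m$ be the minimum of $n$ and the first $k$ with $p_k>p_*$. The first inequality gives $\sum_{k<m}p_k\le4\log(1/q)$, and the second then gives
\begin{equation}\label{e:pm}
1/p_m\le\max\{1/p_*,\ q^{-2}-4n+C\log(1/q)\}.
\end{equation}

For an isolated corner $j$, let $\chi_j$ be the least number of heavy edges that separate it from the other two, and let $\chi_j=0$ if it is not isolated. If corner $1$ is isolated in $F_{k+1}$ but not in cell $1$, then at least two cells are damaged, and the union of minimal cuts for all isolated corners of the three cells separates it. Thus
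\[\chi_1'\le\chi^1_1+\sum_{i,j}\chi^i_j\,\mathbf 1\{\text{a cell other than $i$ is damaged}\},\]
and $\EE_{k+1}[\chi_1]\le(1+54p_k)\EE_k[\chi_1]$. Since $\EE_0[\chi_1]=2q^2$, we get $\EE_m[\chi_1]\le2q^{-214}$, so that $\PP_m[\chi_1>q^{-218}]\le2q^4\le p_m/2$. An isolated corner has $v_1>t/\chi_1$. Therefore $T_n(tq^{218})\ge T_m(tq^{218})\ge p_m/2$, and \eqref{e:pm} completes the proof.
\end{proof}

\subsection{Truncated means.}

By iterating the inequality in \eqref{e:rec}, the value of $v_1$ in $F_n$ is at least a sum of $n$ i.i.d.\ positive variables, the $k$-th being the parallel resistance of the four edges of $F_k$ at $a_k$ and $b_k$. We can therefore fix $t_0>0$ such that the event $G=\{\min_jv_j>t_0\}$ satisfies $\PP_n[G]>0$ and $\PP_n[G^c]\le3\cdot100^{-n}$ for all $n$. Put $\bar c_{ij}=c_{ij}\mathbf 1_G\le1/t_0$, and
\[m_n=\EE_n[\bar c_{12}],\qquad \Delta=\max_{i<j}|\bar c_{ij}/m_n-1|,\qquad V_n=\EE_n[1\wedge\Delta^2].\]
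With the choice $A_n=1/(3m_n)$, we have
\begin{equation}\label{e:UV}
U_n\le CV_n,\qquad T_n(3A_n)\le4V_n.
\end{equation}
Indeed, the legs are smooth homogeneous functions of the conductances, and equal $A_n$ when all conductances equal $m_n$. Also, $v_1>1/m_n$ forces $\Delta>1/2$. Define
\[\mu_n=m_n+10\cdot100^{-n}/t_0,\qquad u_n=-\log(\rho^n\mu_n).\]

\begin{lem}\label{l:cond}
We have $\mu_{n+1}\le\rho^{-1}(1-V_n/80)\mu_n$. In particular, $u_{n+1}\ge u_n+V_n/80$.
\end{lem}

\begin{proof}
Replace each cell $i$ of $F_{n+1}$ by the triangle with conductances $\bar c^{\,i}$, and let $\mathcal E$ be the resulting conductance from corner $1$ to $\{2,3\}$. If $G$ holds in all three cells, then $\mathcal E=1/v'_1$. Hence $2m_{n+1}\le\EE[\mathcal E]+9\cdot100^{-n}/t_0$.

Consider the potential equal to $1,0,0$ at the corners, to $\frac25$ at $J_{12}$ and $J_{13}$, and to $\frac15$ at $J_{23}$. Its mean energy is $\frac65m_n$. Optimizing its value at $J_{12}$ lowers the energy by $I^2/d$, where $0/0=0$ and
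\[I=\tfrac35\bar c^{\,1}_{12}-\tfrac25\bar c^{\,2}_{12}-\tfrac15\bar c^{\,2}_{13},\qquad
d=\bar c^{\,1}_{12}+\bar c^{\,1}_{23}+\bar c^{\,2}_{12}+\bar c^{\,2}_{13}.\]
The function $I^2/d$ is jointly convex in $(I,d)$. By Jensen's inequality given cell $1$, and then by symmetry,
\[\EE\Big[\frac{I^2}d\Big]\ge\frac9{25}\EE_n\Big[\frac{(\bar c_{12}-m_n)^2}{\bar c_{12}+\bar c_{13}+\bar c_{23}+2m_n}\Big]
\ge\frac{3m_n}{25}\EE_n\Big[\frac{\Delta^2}{5+3\Delta}\Big]\ge\frac{3m_nV_n}{200}.\]
So $m_{n+1}\le\frac35(1-V_n/80)m_n+\frac92\cdot100^{-n}/t_0$, which implies the assertion.
\end{proof}

For the dual estimate, let $\sigma=(x_1+x_2+x_3)/3$ and $g_n(t)=\EE_n[\sigma\wedge t]$. Since $x_j\le v_j\le3\sigma$, we have $T_n(3t)\le\PP_n[\sigma>t]\le3T_n(t)$.

\begin{lem}\label{l:res}
\begin{enumerate}
\item[(1)] $g_{n+1}(t')\le\rho g_n(t)+9t'T_n(t)$ for all $t,t'>0$.
\item[(2)] If $g_n(K\beta)\le\beta$ and $K\ge1/\varepsilon$, then $T_n(3\beta/\varepsilon)\le\varepsilon$.
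\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e:rec} and $s_1s_2+s_2s_3+s_3s_1\le S^2/3$, we have $3\sigma'\le\sum_ix^i_i+S/3$. The expectation of each of the nine legs on the event $\{\max_i\sigma^i\le t\}$ is at most $g_n(t)$, by symmetry. The complement of this event has probability at most $9T_n(t)$. This proves (1). Part (2) follows from Markov's inequality.
\end{proof}

\subsection{The threshold.}

Theorem \ref{t:threshold} follows from Theorem \ref{t:prob} and the two propositions of this subsection.

\begin{prp}\label{p:conc}
If $\kappa<\kappa_*$, or if \eqref{e:crit} holds, then $V_n\to0$. Hence the resistances concentrate, with $A_n=1/(3m_n)$.
\end{prp}

\begin{proof}
\emph{Step 1.} We find a function $h$ which, for large $t$, is nondecreasing, is Lipschitz in $\log t$ and satisfies $T_0(t)\le\varphi(h(t))$, and for which
\begin{equation}\label{e:room}
h(1/\mu_n)-4n\ge c\sqrt n\quad\text{for large }n.
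\end{equation}
Note that $T_0(t)\le q(t)^2$. If $\kappa<\kappa_*$, take $h(t)=(\log t)/\kappa'$ with any $\kappa'\in(\kappa,\kappa_*)$. Then \eqref{e:room} follows from $u_n\ge u_0$.

Under \eqref{e:crit}, we first show that the heavy edges force $u_n$ to grow. Suppose that $n$ is large and $u_n\le\sqrt n$. Then $m_n\ge\mu_n/2$, so $3A_n\le2\rho^ne^{\sqrt n}$. For $t=\rho^ne^{2\sqrt n}$ we have $q(t)^{-2}=4n+O(\sqrt n)$ and $tq(t)^{C_0}\ge3A_n$. Lemma \ref{l:perc} and \eqref{e:UV} give $V_n\ge c/\sqrt n$. Thus, for every large $n$, either $u_n>\sqrt n$ or $u_{n+1}\ge u_n+c/\sqrt n$. Applying this between $n/2$ and $n$, and using that $u_n$ is nondecreasing, we get $u_n\ge c_1\sqrt n$ for large $n$, with $c_1>0$. The function
\[h(t)=\kappa_*^{-1}\big(\log t-\tfrac12c_1\sqrt{\log t}\,\big)\]
now has all the required properties.

\emph{Step 2.} Let $K_n=1/\varepsilon+n^{1/4}$. Since $g_n(t)/t\to0$ as $t\to\infty$, the inequality $g_n(K_n\beta)\le\beta$ holds for all large $\beta$. Take a large $\beta_0$ satisfying it for $n=0$. For $n\ge1$, let $\beta_n$ be the least $\beta\ge\frac32\beta_{n-1}$ satisfying it.

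The mean of the three conductances is $\sigma/Q\ge1/(3\sigma)$. The Cauchy--Schwarz inequality on $G_*=G\cap\{\sigma\le K_n\beta_n\}$ gives, for $n\ge1$,
\begin{equation}\label{e:dual}
3\beta_nm_n\ge\EE_n[\sigma;G_*]\,\EE_n[1/\sigma;G_*]\ge\PP_n[G_*]^2\ge(1-1/K_n-3\cdot100^{-n})^2.
\end{equation}
Put $B_n=3\beta_n/\varepsilon$. By \eqref{e:dual} and \eqref{e:room}, there is $n_1$, independent of $\beta_0$, such that $B_n\ge1/\mu_n$ and $h(B_n)-4n\ge c\sqrt n\ge H_*$ for $n\ge n_1$. Choose $\beta_0$ so large that the properties of $h$ hold on $[B_0,\infty)$ and $h(B_0)\ge H_*+4n_1$. By Lemma \ref{l:res}(2), Lemma \ref{l:tail} applies with $n_*=\infty$. In particular,
\begin{equation}\label{e:ui}
T_n(y\beta_n)\le C(n^{-1/2}+y^{-4/3}),\qquad n\ge1,\ y>0.
\end{equation}

\emph{Step 3.} Let $\theta_n=g_n(K_n\beta_n)/\beta_n\le1$ and $\delta_n=9K_{n+1}T_n(K_n\beta_n)$. By \eqref{e:ui}, $\delta_n\to0$. Lemma \ref{l:res}(1) gives $g_{n+1}(K_{n+1}\beta)\le\rho\theta_n\beta_n+\delta_n\beta$ for every $\beta$. By the minimality of $\beta_{n+1}$,
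\[\beta_{n+1}\le(1+o(1))\,\rho\max\{\tfrac9{10},\theta_n\}\,\beta_n.\]
With \eqref{e:dual}, this implies $m_n\ge\rho^{-n-o(n)}$, and so $\mu_n/m_n\to1$. Put $\Theta_n=3\beta_n\mu_n$. By \eqref{e:dual} and Lemma \ref{l:cond},
\begin{equation}\label{e:Theta}
\liminf_{n\to\infty}\Theta_n\ge1,\qquad
\frac{\Theta_{n+1}}{\Theta_n}\le(1+o(1))\Big(1-\frac{V_n}{80}\Big)\max\{\tfrac9{10},\theta_n\}.
\end{equation}
Integrating \eqref{e:ui} between $y$ and $K_n$ gives
\[\theta_n\le\EE_n[(\sigma/\beta_n)\wedge y]+C(y^{-1/3}+n^{-1/4}).\]
Along any subsequence on which $V_n\to0$, we have $\sigma/A_n\to1$ in probability. Since $A_n/\beta_n\sim1/\Theta_n$, it follows that $\theta_n\le1/\Theta_n+o(1)$ along this subsequence.

Fix $\eta>0$. There is $\eta'>0$ such that $\Theta_{n+1}\le(1-\eta')\Theta_n$ for all large $n$ with $\Theta_n\ge1+\eta$. Otherwise \eqref{e:Theta} would give a subsequence with $\Theta_n\ge1+\eta$, $V_n\to0$ and $\theta_n\to1$, which we have just excluded. As $\Theta_{n+1}\le(1+o(1))\Theta_n$ in every case, $\limsup\Theta_n\le1+\eta$. Hence $\Theta_n\to1$, and \eqref{e:Theta} forces $V_n\to0$.
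\end{proof}

\begin{prp}
The resistances do not concentrate if $\kappa>\kappa_*$. There is also a distribution with $\kappa=\kappa_*$ for which they do not concentrate.
\end{prp}

\begin{proof}
Let $\kappa_*<\kappa'<\kappa''<\kappa$. Let $t\to\infty$ along a sequence with $q(t)^{-2}\le(\log t)/\kappa''$, and put $n=\lceil(\log t)/(4\kappa')\rceil$. Lemma \ref{l:perc} gives $T_n(tq(t)^{C_0})\ge1/C_0$ eventually, while $tq(t)^{C_0}=\rho^{(\kappa'/\kappa_*+o(1))n}$. This is incompatible with \eqref{e:ratio}.

For the example, take $\delta_j=10^{-j}$, $j\ge1$, and integers $N_j$, each sufficiently large in terms of $\delta_j$ and the preceding ones. Put $y_0=1$ and $y_j=\rho^{(1+\sqrt{\delta_j})N_j}$. Let $q=1$ on $(0,1)$ and $q=(4N_j)^{-1/2}$ on $[y_{j-1},y_j)$. Then $\kappa=\kappa_*$. Write $\delta=\delta_j$, $N=N_j$, $n_-=\lfloor(1-2\delta)N\rfloor$ and $n_+=\lceil(1+\delta)N\rceil$.

Choose $K\ge3/\varepsilon$, depending only on $\delta$, with $18K(3/(\varepsilon K))^{4/3}\le\delta/2$. Put
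\[\beta_n=2y_{j-1}(\rho+\delta)^n,\qquad B_n=3\beta_n/\varepsilon,\qquad h\equiv4(1-\delta)N.\]
As $N$ is large, $T_0(t)\le\varphi(h)$ for $t\ge B_0$, and $h-4n\ge\max(H_*,36K/\delta)$ for $n\le n_-$. Also $g_0(K\beta_0)\le y_{j-1}+3(4N)^{-1/2}K\beta_0\le\beta_0$. Suppose that $g_k(K\beta_k)\le\beta_k$ for all $k\le n$, where $n<n_-$. Then Lemmas \ref{l:res}(2) and \ref{l:tail} give $18KT_n(K\beta_n)\le\delta$, and Lemma \ref{l:res}(1) gives $g_{n+1}(K\beta_{n+1})\le\beta_{n+1}$. So this inequality holds up to level $n_-$.

If the resistances concentrated, we would get $A_{n_-}\le2\beta_{n_-}\le\rho^N$ for large $j$, because $(\rho+\delta)^{1-2\delta}<\rho$. On the other hand, Lemma \ref{l:perc} with $t=y_j/2$, together with \eqref{e:ratio}, would give
\[A_{n_+}\ge\tfrac14y_j(4N)^{-C_0/2}\ge\rho^{(1+\sqrt\delta/2)N}.\]
Since $n_+-n_-\le4\delta N$ and $\delta\to0$, this contradicts $A_{n+1}/A_n\to\rho$.
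\end{proof}

\subsection{Summability of the errors.}

\begin{prp}\label{p:sum}
If $\int_1^\infty q(t)^2\,dt/t<\infty$, then $\sum_nV_n<\infty$. Hence $\sum_nU_n<\infty$ for $A_n=1/(3m_n)$.
\end{prp}

\begin{proof}
Since $\frac12q(t)^2\log t\le\int_{\sqrt t}^tq(s)^2\,ds/s$, we have $\kappa=0$, so $V_n\to0$. Given $\eta\in(0,\kappa_*)$, use $\kappa'=\eta/2$ in the proof of Proposition \ref{p:conc}. For $t\ge\rho^k$ we have $h(t)-4k\ge(\log t)/\eta$. Moreover $\max(B_k,\rho^k)\le C_\eta A_k$, since $\Theta_k\to1$ and $u_k\ge u_0$. Thus Lemma \ref{l:tail} gives
\[T_k(t)\le\eta/\log t+C_\eta A_k/t,\qquad k\ge0,\ t>1.\]
Put $d_k=\sum_{j\ge1}T_k\big((5/4)^j\max(1,3A_k)\big)^2$. By this bound and \eqref{e:UV},
\[d_k\le2\sum_{j\ge1}\min\{4V_k,5\eta/j\}^2+2\sum_{j\ge1}\min\{4V_k,C_\eta(4/5)^j\}^2\le80\eta V_k+C'_\eta V_k^{3/2}.\]
As $\eta$ is arbitrary, $d_k=o(V_k)$.

By \eqref{e:ratio}, there is $K\ge1$ such that $KA_n/(40j^2)\ge(5/4)^j\max(1,3A_{n-j})$ for all $1\le j\le n$. Apply Lemma \ref{l:cut} repeatedly, with $y=KA_n/(40j^2)$ at level $n-j$. The shifts $10y$ add up to less than $KA_n/2$, so
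\[\tau_n:=T_n(KA_n)\le q(KA_n/2)^2+6\sum_{j=1}^nT_{n-j}\big(KA_n/(40j^2)\big)^2.\]
The first term is summable in $n$ by our assumption. Therefore $\sum_{n<N}\tau_n\le C+6\sum_{k<N}d_k$.

By concentration, $g_n(KA_n)\sim A_n$. Hence Lemma \ref{l:res}(1) gives
\[g_{n+1}(KA_{n+1})\le\rho(1+C\tau_n)\,g_n(KA_n).\]
Combining this with Lemma \ref{l:cond}, we obtain
\[u_0+\frac1{80}\sum_{n<N}V_n\le u_N\le\log\frac{3A_N}{\rho^N}\le C+C\sum_{n<N}\tau_n\le C+C\sum_{k<N}d_k.\]
Since $d_k=o(V_k)$, the sums on the left are bounded.
\end{proof}

\section{Scaling limit of the loop-erased random walks}

\subsection{The number of steps.}

In this subsection and the next we assume that $U_n\to0$. Let $L\in\mathbb R^6$ be the vector of the mean lengths, given $r$, of the paths of the six types. We write $|\cdot|$ for the maximum norm and the associated matrix norm, and put
\[e_n=\EE_n[L],\qquad\zeta_n^2=\EE_n[|L-e_n|^2],\qquad W_n=\zeta_n^2/|e_n|^2.\]
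We call a vector \emph{symmetric} if it is constant on the split types and on the tree types, and we identify it with an element of $\mathbb R^2$. The vector $e_n$ is symmetric, and its split component is $\ell_n\ge2^n$. Let $f$ be the positive eigenvector of $\M$ whose split component is $1$.

\begin{prp}\label{p:len}
We have $W_n\to0$, $e_n/\ell_n\to f$ and $\ell_{n+1}/\ell_n\to\lambda$. If $\sum U_n<\infty$, then $\sum W_n<\infty$ and $\lambda^{-n}\ell_n$ converges to some $\ell_*\in(0,\infty)$.
\end{prp}

\begin{proof}
By Lemma \ref{l:dec}, the vector $L$ of $F_{n+k}$ equals $\sum_w\Pi_wL^w$, the sum being over the cells of depth $k$. Here $\Pi_w(\alpha,\alpha')$ is the probability that the path of type $\alpha$ crosses $w$ with type $\alpha'$, so $|\Pi_w|\le1$. Let $\Pi_w^*$ be its value when all the legs of these cells are equal. Equal legs stay equal under \eqref{e:rec}, so $\sum_w\Pi^*_w$ acts on symmetric vectors as $\M^k$. We claim that
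\begin{equation}\label{e:Pi}
\EE[|\Pi_w-\Pi_w^*|^2]\le C_kU_n,\qquad|\EE[\Pi_w]-\Pi_w^*|\le C_kU_n.
\end{equation}
Let $y$ be the vector of the numbers $1\wedge(x/A_n-1)$, where $x$ runs over the $3^{k+1}$ legs. Since $\Pi_w$ is smooth and bounded, $\Pi_w-\Pi_w^*$ is a linear function of $y$ plus $O(|y|^2)$. By homogeneity the linear function vanishes on constant vectors, and by symmetry $\EE[y]$ is such a vector. This proves \eqref{e:Pi}.

The vectors $Z_w=L^w-e_n$ are independent and centered, and
\[L-\M^ke_n=\sum_w(\Pi_w-\Pi_w^*)e_n+\sum_w\Pi_wZ_w.\]
Taking expectations, and using $\EE[\Pi_w^*Z_w]=0$, we get
\begin{equation}\label{e:mean}
|e_{n+k}-\M^ke_n|\le C_k\big(U_n|e_n|+\sqrt{U_n}\,\zeta_n\big).
\end{equation}
For $w\ne w'$, the expectation of $(\Pi_wZ_w)_\alpha(\Pi_{w'}Z_{w'})_\alpha$ would vanish if $\Pi$ were replaced by $\Pi^*$. It is therefore at most $C_k\sqrt{U_n}\,\zeta_n^2$, by \eqref{e:Pi}, the Cauchy--Schwarz inequality and $\EE[|Z_w|^2|Z_{w'}|^2]=\zeta_n^4$. For $w=w'$ it is at most $\zeta_n^2$. Summing the variances of the six components gives
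\begin{equation}\label{e:var}
\zeta_{n+k}^2\le\big(12\cdot3^k+C_k\sqrt{U_n}\big)\zeta_n^2+C_kU_n|e_n|^2.
\end{equation}

Since $\lambda>2$, we can fix $k$ such that $13\cdot3^k\le4^k/2$ and $|\M^ke|\ge2^{k+1}|e|$ for all $e\ge0$. Let $n$ be large. If $W_n\le1$, then \eqref{e:mean} gives $|e_{n+k}|\ge2^k|e_n|$, and \eqref{e:var} gives
\begin{equation}\label{e:W}
W_{n+k}\le\tfrac12W_n+CU_n\le1.
\end{equation}
If $W_n>1$, then \eqref{e:var} gives $\zeta_{n+k}^2\le\frac34\,4^k\zeta_n^2$. This cannot persist along a residue class modulo $k$, because $W_n>1$ implies $\zeta_n^2>4^n$. Hence \eqref{e:W} holds for all large $n$, which proves the assertions about $W_n$.

Now \eqref{e:mean} with $k=1$ reads $e_{n+1}=\M e_n+O((U_n+W_n)|e_n|)$. Write $e_n=\nu_nf+\nu'_nf'$, where $f'$ is an eigenvector for $\lambda'$. The left eigenvector for $\lambda$ is positive, so $\nu_n$ is comparable to $|e_n|$. Therefore
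\[\nu_{n+1}=\lambda\nu_n\big(1+O(U_n+W_n)\big),\qquad\nu'_{n+1}=\lambda'\nu'_n+o(\nu_n).\]
It follows that $\nu_n'/\nu_n\to0$, and the remaining assertions follow from the first relation.
\end{proof}

\subsection{The scaling limit.}

\begin{prp}\label{p:lim}
The law of $Y_N$ under $P^r$ converges weakly to that of $X$ in $\PP$-probability. If $\sum U_n<\infty$, it converges $\PP$-almost surely.
\end{prp}

\begin{proof}
Let $D$ be the largest variance, given $r$, of the lengths of the paths of the six types. Conditioning on the patterns in the three cells, Lemma \ref{l:dec} gives $D'\le\sum_i(D^i+3|L^i|^2)$. In $F_0$ we have $D\le1$. By Proposition \ref{p:len}, $|e_{n-j}|\le C2^{-j}\ell_n$. By iteration we find that in $F_n$,
\[D/\ell_n^2\le C_1+R,\qquad R=6\ell_n^{-2}\sum_{j=1}^n\ \sum_{w\in\{1,2,3\}^j}|L^w-e_{n-j}|^2,\]
where $C_1$ is a constant and $\EE_n[R]\le C\sum_{j=1}^n(3/4)^jW_{n-j}$.

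Define the \emph{error} of a copy of $F_n$ to be
\[\big(1\wedge\max_j(x_j/A_n-1)^2\big)+|L-e_n|^2/\ell_n^2+R.\]
Its expectation tends to $0$, and is summable in $n$ if $\sum U_n<\infty$. In the summable case, almost surely, the error of cell $w$ of $F_N$ tends to $0$ as $N\to\infty$ for every fixed word $w$. In general, every subsequence has a further subsequence along which this holds almost surely. It suffices to prove convergence for a fixed environment and a sequence of $N$ with this property.

We use on $\mathcal C$ the metric
\[d_*(Y,Y')=\inf_\psi\sup_{t\ge0}\big(|Y(t)-Y'(\psi(t))|+|t-\psi(t)|\big),\]
where $\psi$ runs over the increasing homeomorphisms of $[0,\infty)$. It induces the uniform topology, since the elements of $\mathcal C$ are uniformly continuous. Let $d_{BL}$ be the associated bounded Lipschitz distance between laws.

Fix $k$, and let $\omega$ be as in Lemma \ref{l:dec}. It determines the cells $w_1,\ldots,w_m$ of depth $k$ crossed by $\gamma_N$, and their types $\alpha_1,\ldots,\alpha_m$. Let $\Xi_k(\omega)\in\mathcal C$ be the polygonal path through the rescaled entrance and exit corners which spends time $\lambda^{-k}f_{\alpha_i}$ on its $i$-th segment. If $\xi_i$ is the number of steps of $\gamma_N$ in $w_i$, a piecewise linear time change shows that
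\[d_*(Y_N,\Xi_k(\omega))\le2^{-k}+\max_{j\le m}\Big|\sum_{i\le j}\big(\xi_i/\ell_N-\lambda^{-k}f_{\alpha_i}\big)\Big|.\]
Given $\omega$, the variables $\xi_i/\ell_N$ are independent. Their means tend to $\lambda^{-k}f_{\alpha_i}$, and their variances are at most $C_1\lambda^{-2k}+o(1)$. By Doob's inequality, the maximum has expectation at most $2(C_13^k\lambda^{-2k})^{1/2}+o(1)$.

By Lemma \ref{l:dec}(1), the law of $\omega$ converges to its law for equal legs. Let $\mathcal Q_k$ be the law of $\Xi_k(\omega)$ under the latter. We have shown that
\begin{equation}\label{e:BL}
\limsup_Nd_{BL}\big(P^r\circ Y_N^{-1},\mathcal Q_k\big)\le2^{-k}+2\sqrt{C_1}\,(\sqrt3/\lambda)^k,
\end{equation}
and the right side tends to $0$ as $k\to\infty$. The laws $\mathcal Q_k$ do not depend on the distribution of $r_e$. For $r\equiv1$, \eqref{e:BL} and Theorem \ref{t:HM} show that they converge to the law of $X$. The proposition now follows from \eqref{e:BL}.
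\end{proof}

\subsection{Proofs of Theorems \ref{t:as} and \ref{t:prob}.}

The path $Y_N$ meets the segment from $b_0$ to $\frac12b_0+\frac14a_0$ if $\gamma_N$ crosses cell $3$. Otherwise its distance from this segment is bounded below by an absolute positive constant. So the indicator of crossing cell $3$ agrees with a fixed bounded continuous function of the range. Comparing with $r\equiv1$, we see that convergence of the ranges implies
\begin{equation}\label{e:fifth}
\pi_3\to1/5,
\end{equation}
in probability or almost surely, according to the mode of convergence assumed.

\begin{proof}[Proof of Theorem \ref{t:prob}]
By Propositions \ref{p:len} and \ref{p:lim}, (i) implies (ii) and $\ell_{N+1}/\ell_N\to\lambda$. Clearly (ii) implies (iii).

Assume (iii). By symmetry, \eqref{e:fifth} holds also for the expressions $\pi_1,\pi_2$ obtained by permuting the indices in \eqref{e:pi}. When all three are at least $1/6$, we have $s_i\ge S/6$ for each $i$, because $\pi_i\le s_i/S$. Then $\frac16\le\pi_3\le36x^3_3/S$, and so $x^1_2\le216x^3_3$. Thus $\PP[x^1_2>216x^3_3]\to0$. These two legs are independent and identically distributed. If $A_n$ is a median of their law, it follows that $x_j/A_n\in[1/216,216]$ with probability tending to $1$.

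Let $\Sigma\subset[1/216,216]^3$ be the support of a subsequential limit law of $(x_1,x_2,x_3)/A_n$. It is invariant under permutations. By \eqref{e:pi}, \eqref{e:fifth} and independence,
\[5x^3_3s_3=x^3_3S+s_1s_2\qquad\text{for all }x^1,x^2,x^3\in\Sigma.\]
Interchange $x^1_2$ and $x^1_3$. This adds $\delta=x^1_3-x^1_2$ to $s_3$, subtracts it from $s_2$, and leaves $s_1$ and $S$ unchanged. Hence $(5x^3_3+s_1)\delta=0$, so $\Sigma$ lies on the diagonal. For $x^1=(a,a,a)$ and $x^2=x^3=(b,b,b)$, the identity reduces to $a=b$. So $\Sigma$ is a single point, which is $(1,1,1)$ by the choice of $A_n$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:as}]
By Propositions \ref{p:sum}, \ref{p:len} and \ref{p:lim}, (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii). By Theorem \ref{t:prob} the resistances concentrate, with $A_n=\rho^{n+o(n)}$. Suppose that (i) fails, so that $\sum_Nq(9^N)^2=\infty$. For $N\ge2$, let $\Omega_N$ be the event that both edges of cell $2$ of $F_N$ at $J_{12}$ have resistance greater than $9^N$. These events are independent, and the sum of their probabilities diverges. Let $\Omega_N'$ be the event that all legs of cells $1$ and $3$, and of the two subcells of cell $2$ not containing $J_{12}$, lie in $[1,2^N]$. It is independent of $\Omega_N$, and its probability tends to $1$.

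Put $\tilde\Omega_N=\Omega_N\cap\Omega'_N$. Then $\PP[\tilde\Omega_N]\sim\PP[\Omega_N]$, and $\PP[\tilde\Omega_N\cap\tilde\Omega_{N'}]\le\PP[\Omega_N]\PP[\Omega_{N'}]$ for $N\ne N'$. By the Kochen--Stone form of the Borel--Cantelli lemma \cite{KS},
\[\PP[\tilde\Omega_N\text{ infinitely often}]\ge\limsup_{n\to\infty}\frac{\big(\sum_{N\le n}\PP[\tilde\Omega_N]\big)^2}{\sum_{N,N'\le n}\PP[\tilde\Omega_N\cap\tilde\Omega_{N'}]}=1.\]
On $\tilde\Omega_N$ we have $x^2_2+x^2_3\le4\cdot2^N$ and $v^2_1\ge9^N/2$. So for large $N$, $s_3\ge x^2_1\ge9^N/3$, while $s_1,s_2\le5\cdot2^N$ and $x^3_3\ge1$. Then \eqref{e:pi} gives $1/\pi_3\le1+C(4/9)^N$. This contradicts the almost sure version of \eqref{e:fifth}.
\end{proof}

\section{Conclusion}

We have determined the i.i.d.\ resistances for which the loop-erased random walk on the pre-{\sg} converges to the process of \cite{HM} in almost every environment. Convergence in probability is equivalent to concentration of the effective resistances, and its threshold is $\kappa_*=\frac14\log\frac53$. In both cases the convergence includes the time parameter, and the limit is self-avoiding with Hausdorff dimension $\log\lambda/\log2$.

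Our negative results concern the law of the walk given the environment. Above the threshold we have not studied the averaged law, nor identified another limit. We expect the environment to remain random in the limit there.

\end{document}
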